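\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\vd}{\mathcal{V}}
\newcommand{\spV}{^{\scriptscriptstyle V}}
\newcommand{\sode}{\textsc{sode}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\oprocend}{\unskip\hfill$\bullet$}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Regularity of nonholonomic systems by one determinant]
{Regularity of nonholonomic systems on Lie algebroids by one determinant}
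\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonholonomic Mechanics, Lagrange-d'Alembert equations, Lie
  algebroids, regularity, reduction}
\subjclass[2020]{70F25, 70H03, 37J60, 53D17}

\begin{abstract}
  This paper gives a short proof of the theorem of Cort\'es, de
  Le\'on, Marrero and Mart\'{\i}nez that characterizes the regular
  nonholonomic Lagrangian systems on a Lie algebroid and recovers
  their dynamics by projecting the free one. The four regularity
  conditions are read off a single block triangular matrix, for linear
  and nonlinear constraints at once. The argument needs neither
  multipliers nor the local form of the equations of motion. The
  reduction theorem follows in the same setting. An example shows that
  uniqueness of the solution has to be understood point by point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mechanics on Lie algebroids, proposed in~\cite{We} and given a
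symplectic form in~\cite{Ma}, covers systems on tangent bundles, on Lie
algebras and on their quotients by symmetries. Nonholonomic constraints
were studied in this generality by Cort\'es, de Le\'on, Marrero and
Mart\'{\i}nez~\cite{CLMM}. Their main result says that four properties
of a constrained system are equivalent: unique solvability of the
Lagrange-d'Alembert equations, nondegeneracy of the Hessian on the
virtual displacements, and the existence of each of two splittings of
the prolongation bundle. The splittings then project the free dynamics
to the constrained one. See~\cite[Theorems 3.12, 3.14, 3.15 and
Proposition 3.13]{CLMM} for linear constraints and~\cite[Theorems 7.1,
7.3, 7.4]{CLMM} for nonlinear ones.

On tangent bundles these conditions have a longer history. The
symplectic subbundle appears in~\cite{BaSn}, the matrix that determines
the multipliers in~\cite{CaRa,LeMa}, and the projectors
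in~\cite{CaLeMa,LeMa}. The theorem of~\cite{CLMM} was later used in
Hamilton-Jacobi theory~\cite{HJ} and extended to Lie
affgebroids~\cite{IMMS}. Its proof in~\cite{CLMM} treats the conditions
in pairs. For linear constraints, it derives the equations of motion in
coordinates, describes the bundle $F$ of reaction directions in a
separate lemma, and proves four implications between kernels. For
nonlinear constraints, it starts again with multipliers and the inverse
of the Hessian.

In this paper we replace all of these steps by one determinant. In a
suitable basis, the Cartan 2-form pairs certain subspaces $N_{k,l}$ and
$N_{l,k}$ with determinant $\pm w_kw_l$, where $w_k$ is the $k$-th
leading principal minor of the Hessian. If the algebroid has rank $n$
and the virtual displacements have rank $r$, the four conditions become
\[
w_nw_r\neq0,\qquad w_r\neq0,\qquad w_nw_r\neq0,\qquad w_r^2\neq0 .
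\]
They are equivalent because $w_n\neq0$ for a regular Lagrangian.

The ingredients are not new, and two papers are especially close.
Gr\`acia and Mart\'{\i}n~\cite{GrMa} write the nonholonomic equations
by means of a linear map from the tangent bundle of the constraint
manifold to the quotient by the constraint forces. They deduce the
first splitting and its projection formula.
Equation~\eqref{square} below is their formulation, with the quotient
written as a dual space. Crampin and Mestdag~\cite{CrMe} treat linear
constraints on a tangent bundle. Assuming that the restricted Hessian
is nondegenerate, they bring the Cartan form to a normal form in an
adapted frame, which exhibits the symplectic subbundle. Our basis is a
frame of that kind, without the orthogonalization and the later
corrections; adapted frames are used in~\cite{CLMM} as well. Finally,
the case $k=l=n$ of the determinant is the textbook proof that the
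Cartan form of a regular Lagrangian is nondegenerate. What we add is
the use of the mixed case $(k,l)=(n,r)$ next to the case $(r,r)$. We
have not found this argument in the literature.

The paper is organized as follows. Section~\ref{prelim} fixes the
notation. Section~\ref{main} proves the regularity and projection
theorems, using no result of~\cite{CLMM}. The last two mathematical
sections are complements, not needed for that proof.
Section~\ref{reduction} obtains the reduction theorem, and
Section~\ref{examples} compares pointwise uniqueness with uniqueness
among smooth sections. We close with some conclusions.

\section{Preliminaries}\label{prelim}

We recall the standard objects of Lagrangian Mechanics on Lie
algebroids; see~\cite{LeMaMa,Ma}. Throughout, $\tau\colon E\to M$ is a
Lie algebroid of rank $n$ with anchor $\rho$, and $d$ is the
differential of the Lie algebroid at hand.

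\subsection{Prolongations}
The prolongation of a fibration $\pi\colon B\to M$ is the Lie algebroid
$\T^EB\to B$ with fibers
\[
\T^E_aB=\{(b,v)\in E_x\times T_aB\mid \rho(b)=T\pi(v)\},\qquad x=\pi(a).
\]
Its anchor is $(b,v)\mapsto v$, and $p(b,v)=b$ is a morphism of Lie
algebroids. Since $\pi$ is a submersion, $p\colon\T^E_aB\to E_x$ is
onto.

For $B=E$, the kernel of $p$ at $a$ consists of the vertical lifts
$c\spV=\bigl(0,\frac{d}{dt}\big|_{0}(a+tc)\bigr)$ of the vectors
$c\in E_x$. The vertical endomorphism is $Sz=(pz)\spV$, and the
Liouville section is $\Delta(a)=a\spV$. A section $\Gamma$ is a \sode\
if $p\Gamma(a)=a$ at every point of its domain.

\subsection{Lagrangian Mechanics}
Let $L\in C^\infty(E)$, and let $y^\alpha$ be the fiber coordinates
given by a local basis $\{e^\alpha\}$ of $E^*$. The Cartan forms and
the energy are
\[
\theta_L=S^*dL=\pd{L}{y^\alpha}\,p^*e^\alpha,\qquad
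\omega_L=-d\theta_L,\qquad
E_L=y^\alpha\pd{L}{y^\alpha}-L .
\]
The Hessian $G^L_a$ is the symmetric bilinear form on $E_x$ with matrix
$\partial^2L/\partial y^\alpha\partial y^\beta$ at $a$. We say that $L$
is regular at $a$ if $G^L_a$ is nondegenerate.

We have
$\omega_L=p^*e^\alpha\wedge d(\partial L/\partial y^\alpha)
-(\partial L/\partial y^\alpha)\,p^*de^\alpha$, and $pc\spV=0$.
Therefore, for $z\in\T^E_aE$ and $c\in E_x$,
\begin{equation}\label{basic}
  \omega_L(z,c\spV)=G^L_a(pz,c),\qquad dE_L(c\spV)=G^L_a(a,c),
\end{equation}
the second identity by differentiating $E_L$ along the fiber. These are
the only properties of $\omega_L$ and $E_L$ used in Section~\ref{main}.

\section{Constrained Lagrangian systems}\label{main}

\subsection{The Lagrange-d'Alembert equations}
A constrained Lagrangian system is a pair $(L,\cm)$, where
$\cm\subset E$ is a submanifold such that $\tau|_\cm\colon\cm\to M$ is
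a fibration. Let $r$ be the dimension of its fibers.

\begin{assumption}\label{assume}
  The Lagrangian $L$ is regular at the points of $\cm$.
\end{assumption}

At a point $a\in\cm$ over $x\in M$, the objects of~\cite{CLMM} are
\begin{align*}
  \vd_a&=\{c\in E_x\mid c\spV\in\T^E_a\cm\},&
  \Psi_a&=S^*\bigl((\T^E_a\cm)^\circ\bigr),\\
  \T^\vd_a\cm&=\{z\in\T^E_a\cm\mid pz\in\vd_a\},&
  F_a&=\{z\in\T^E_aE\mid i_z\omega_L\in\Psi_a\}.
\end{align*}
Here $^\circ$ denotes the annihilator. The space $\vd_a$ of virtual
displacements is the tangent space to the fiber of $\cm$, so it has
dimension $r$, and $\Psi_a$ is the space of constraint forces. We write
$G^{L,\vd}_a$ for the restriction of $G^L_a$ to $\vd_a$, and $^\perp$
for the orthogonal with respect to $\omega_L$.

\begin{definition}\label{def}
  A solution at $a\in\cm$ of the Lagrange-d'Alembert equations is a
  vector $z\in\T^E_a\cm$ such that $i_z\omega_L-dE_L(a)\in\Psi_a$. The
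  system is regular if there is exactly one solution at each point of
  $\cm$.
\end{definition}

The solutions of a regular system will turn out to form a smooth
section. Section~\ref{examples} explains why the definition must be
pointwise.

Set $U_a=p^{-1}(\vd_a)=S^{-1}(\T^E_a\cm)$. The annihilator of a
preimage under $S$ is the image of the annihilator under $S^*$. Hence
$\Psi_a=U_a^\circ$ and $F_a=U_a^\perp$, and the equations read
\begin{equation}\label{square}
  z\in\T^E_a\cm,\qquad \omega_L(z,u)=dE_L(u)\quad\text{for all }u\in U_a .
\end{equation}
Taking $u=c\spV$ and using~\eqref{basic}, we get $G^L_a(pz-a,c)=0$ for
all $c\in E_x$. Thus every solution satisfies the second order
condition
\begin{equation}\label{sode}
  pz=a .
\end{equation}

\begin{remark}[Linear constraints]\label{linear}
  If $\cm$ is a vector subbundle $D$, then $\vd_a=D_x$ and
  $\Psi_a=p^*(D_x^\circ)$, while $\T^\vd\cm$ and $G^{L,\vd}$ are the
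  objects called $\T^DD$ and $G^{L,D}$ in~\cite{CLMM}. In this case
  \cite{CLMM} also asks a solution to be of second order and to lie in
  $\T^DD$. By~\eqref{sode} both requirements hold automatically, so
  linear constraints need no separate treatment.\oprocend
\end{remark}

\subsection{Regularity}
Fix $a\in E_x$, a basis $b_1,\dots,b_n$ of $E_x$, and vectors
$X_\alpha\in\T^E_aE$ with $pX_\alpha=b_\alpha$. Together with the
vertical lifts $Y_\alpha=b_\alpha\spV$, they form a basis of
$\T^E_aE$. For $0\le k,l\le n$, put
\[
N_{k,l}=\spn\{X_1,\dots,X_k,Y_1,\dots,Y_l\},\qquad
W_k=\bigl(G^L_a(b_\alpha,b_\beta)\bigr)_{\alpha,\beta\le k},
\]
and $w_k=\det W_k$, with $w_0=1$.

\begin{lemma}\label{det}
  The pairing $\omega_L\colon N_{k,l}\times N_{l,k}\to\R$ has
  determinant $\pm w_kw_l$ in these bases.
\end{lemma}
\begin{proof}
  By~\eqref{basic}, $\omega_L(X_\alpha,Y_\beta)=G^L_a(b_\alpha,b_\beta)$
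  and $\omega_L(Y_\alpha,Y_\beta)=0$. So the matrix of the pairing is
  $\left(\begin{smallmatrix} *&W_k\\ -W_l&0\end{smallmatrix}\right)$.
\end{proof}

In particular, for $k=l=n$, the form $\omega_L$ is nondegenerate at $a$
if and only if $L$ is regular at $a$.

\begin{theorem}[Regularity]\label{regularity}
  At each point $a\in\cm$, the following are equivalent:
  \begin{enumerate}
  \item the Lagrange-d'Alembert equations have exactly one solution at $a$,
  \item $\Ker G^{L,\vd}_a=\{0\}$,
  \item $\T^E_a\cm\cap F_a=\{0\}$,
  \item $\T^\vd_a\cm\cap(\T^\vd_a\cm)^\perp=\{0\}$.
  \end{enumerate}
  Hence $(L,\cm)$ is regular if and only if any one of them holds on
  all of $\cm$.
\end{theorem}
\begin{proof}
  Choose the basis so that $b_1,\dots,b_r$ span $\vd_a$. Choose all the
  $X_\alpha$ in $\T^E_a\cm$, which is possible because $p$ maps this
  space onto $E_x$. The vertical vectors in $\T^E_a\cm$ are spanned by
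  $Y_1,\dots,Y_r$, so
  \begin{equation}\label{spaces}
    \T^E_a\cm=N_{n,r},\qquad U_a=N_{r,n},\qquad \T^\vd_a\cm=N_{r,r}.
  \end{equation}
  Thus~\eqref{square} is a square linear system, whose matrix is that
  of the pairing on $N_{n,r}\times N_{r,n}$. The corresponding
  homogeneous system has solution space $\T^E_a\cm\cap F_a$. By
  Lemma~\ref{det}, each of (1) and (3) means $w_nw_r\neq0$.
  Condition~(4) says that the pairing on $N_{r,r}\times N_{r,r}$ is
  nondegenerate, that is, $w_r^2\neq0$. Condition~(2) means
  $w_r\neq0$. Since $w_n\neq0$, the four conditions agree.
\end{proof}

\subsection{Projectors}
Along $\cm$, the free dynamics $\Gamma_L$ is defined by
$i_{\Gamma_L}\omega_L=dE_L$.

\begin{theorem}[Projection of the free dynamics]\label{projection}
  Conditions (3) and (4) of Theorem~\ref{regularity} are equivalent,
  respectively, to
  \[
  \T^E_aE=\T^E_a\cm\oplus F_a\qquad\text{and}\qquad
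  \T^E_aE=\T^\vd_a\cm\oplus(\T^\vd_a\cm)^\perp .
  \]
  Suppose that $(L,\cm)$ is regular, and let $P$ and $\bar P$ be the
  projectors onto the first summands. Then:
  \begin{enumerate}
  \item the solutions form a smooth \sode\ section $\Gamma_{(L,\cm)}$
    of $\T^E\cm$, and $\Gamma_{(L,\cm)}=P\Gamma_L$;
  \item $\Gamma_{(L,\cm)}(a)=\bar P\Gamma_L(a)$ if and only if
    $a\in\vd_a$, that is, if and only if the Liouville vector field is
    tangent to $\cm$ at $a$. For linear constraints this always holds.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We have $F_a=U_a^\perp$ and $\dim U_a=\dim\T^E_a\cm$, so in both sums
  the dimensions add up to $2n$. This gives the first claim.

  Equations~\eqref{square} say that $z\in\T^E_a\cm$ and
  $\Gamma_L(a)-z\in F_a$, that is, $z=P\Gamma_L(a)$. The bases
  in~\eqref{spaces} can be chosen to depend smoothly on $a$ near any
  point, so $z$ is smooth by Cramer's rule. With~\eqref{sode}, this
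  proves~(1).

  Since $\T^\vd_a\cm\subset U_a$, we have
  $\Gamma_L(a)-z\in F_a\subset(\T^\vd_a\cm)^\perp$. Hence
  $z=\bar P\Gamma_L(a)$ exactly when $z\in\T^\vd_a\cm$.
  By~\eqref{sode}, this means $a\in\vd_a$.
\end{proof}

\section{Morphisms and reduction}\label{reduction}

By~\eqref{square}, the problem at $a$ involves only $\omega_L$, $dE_L$
and the two subspaces $\T^E_a\cm$ and $U_a$. So does the nonholonomic
bracket of a regular system. Indeed, for $f\in C^\infty(\cm)$, let
$\bar X_f$ be the section of $\T^\vd\cm=\T^E\cm\cap U$ such that
$\omega_L(\bar X_f,u)=df(u)$ for all $u\in\T^\vd\cm$. The bracket is
$\{f,g\}_{nh}=\omega_L(\bar X_f,\bar X_g)$.

The prolongation of a morphism of Lie algebroids $\Phi\colon E\to E'$
is the map $J(b,v)=(\Phi b,T\Phi(v))$ from $\T^EE$ to $\T^{E'}E'$. The
next statement is~\cite[Theorems 4.6, 4.7, 7.8, 7.9]{CLMM}, where for
linear constraints the hypothesis $\Phi(D)=D'$ is to be read fiber by
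fiber.

\begin{theorem}[Reduction]\label{red}
  Let $(L,\cm)$ be a regular system on $E$, and let $(L',\cm')$ be a
  constrained system on $E'$, with no regularity assumed of $L'$. Let
  $\Phi\colon E\to E'$ be a fiberwise surjective morphism such that
  $L=L'\circ\Phi$, $\Phi(\cm)=\cm'$ and $\Phi(\vd_a)=\vd'_{\Phi(a)}$
  for all $a\in\cm$. Then $L'$ is regular along $\cm'$, the system
  $(L',\cm')$ is regular, and for $f',g'\in C^\infty(\cm')$,
  \[
  J\circ\Gamma_{(L,\cm)}=\Gamma_{(L',\cm')}\circ\Phi,\qquad
  \{f'\circ\Phi,g'\circ\Phi\}_{nh}=\{f',g'\}'_{nh}\circ\Phi .
  \]
\end{theorem}
\begin{proof}
  We have $p'J=\Phi p$, $J(c\spV)=(\Phi c)\spV$, and
  $J^*dh=d(h\circ\Phi)$ for every function $h$. Since $\Phi$ is linear
  on fibers, $E_L=E_{L'}\circ\Phi$ and $\theta_L=J^*\theta_{L'}$. The
  form $\theta_{L'}$ is locally a sum of terms $h\,p'^*e'$. On such
  terms $J^*$ commutes with $d$, because $J^*p'^*=p^*\Phi^*$ and $p$,
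  $p'$, $\Phi$ are morphisms. Therefore $J^*\omega_{L'}=\omega_L$ and
  $J^*dE_{L'}=dE_L$.

  Let $a\in\cm$ lie over $x$. Since $\omega_L$ is nondegenerate at $a$,
  the map $J_a$ is injective, and hence so is $\Phi|_{E_x}$. Thus
  $\Phi|_{E_x}$ is bijective, $n=n'$, $r=r'$, and $J_a$ is an
  isomorphism. It maps $U_a$ onto $U'_{\Phi(a)}$, because $p'J=\Phi p$.
  It maps $\T^E_a\cm$ into $\T^{E'}_{\Phi(a)}\cm'$, and onto it by
  dimension. So $J_a$ identifies the four data at $a$ with those at
  $\Phi(a)$, and $d(f'\circ\Phi)$ with $df'$. Every point of $\cm'$ has
  the form $\Phi(a)$, and all the assertions follow.
\end{proof}

\section{Examples}\label{examples}

\begin{example}[Mechanical systems]
  If $L$ is a kinetic energy minus a potential, then $G^L$ is positive
  definite and all the minors $w_k$ are positive. The system is regular
  for every $\cm$, as observed in~\cite{CLMM}.\oprocend
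\end{example}

In~\cite{CLMM}, a system is called regular when the equations have a
unique solution, and solutions are sections. The proof given there
solves a linear system at each point, in agreement with
Definition~\ref{def}. By Theorem~\ref{projection}, conditions (2)--(4)
also give existence and uniqueness among smooth sections. The converse
of this last statement is false.

\begin{example}[A unique smooth solution without regularity]
  On $E=T\R^2$, with coordinates $(q^1,q^2)$ and velocities $(u,v)$,
  take
  \[
  L=uv+\tfrac16u^3,\qquad D=\{v=0\}.
  \]
  The Hessian has determinant $-1$, so $L$ is regular everywhere. Its
  restriction to $D$ is the $1\times1$ matrix $(u)$, which degenerates
  at $u=0$. By~\eqref{sode}, a solution has the form
  $z=u\,\partial_{q^1}+f\,\partial_u$. From
  $\omega_L=dq^1\wedge(dv+u\,du)+dq^2\wedge du$ and
  $E_L=uv+\frac13u^3$ we find, on $D$,
  \[
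  i_z\omega_L-dE_L=-uf\,dq^1-f\,dq^2 .
  \]
  Since $\Psi$ is spanned by $dq^2$, the equations reduce to $uf=0$.
  The only smooth solution is $f=0$, although (2)--(4) fail at $u=0$.
  \oprocend
\end{example}

The exact criterion for smooth sections is the following.

\begin{proposition}
  Suppose that the Lagrange-d'Alembert equations have a smooth solution
  on $\cm$. It is the only smooth solution if and only if the set $R$
  of points where $G^{L,\vd}$ is nondegenerate is dense in $\cm$.
\end{proposition}
\begin{proof}
  The other smooth solutions are obtained by adding smooth sections
  with values in $K=\T^E\cm\cap F$, the kernel of the bundle map
  $\T^E\cm\to U^*$ defined by $\omega_L$. By Theorem~\ref{regularity},
  $K_a=\{0\}$ exactly when $a\in R$. If $R$ is dense, such a section
  vanishes by continuity. Otherwise, take a nonempty open set disjoint
  from $R$. On the open subset where the rank of the bundle map is
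  largest, $K$ is a subbundle of positive rank. It has a nonzero smooth
  section with compact support, which extends by zero to $\cm$.
\end{proof}

\section{Conclusions and outlook}

We have derived the regularity theory of~\cite{CLMM} from the
identities~\eqref{basic}. In summary:
\begin{itemize}
\item the four regularity conditions, for linear and nonlinear
  constraints, are read off the determinant $\pm w_kw_l$;
\item both projection formulas are restatements of the square
  system~\eqref{square};
\item a morphism as in the reduction theorem identifies the square
  systems point by point.
\end{itemize}
The block marked $*$ in Lemma~\ref{det} is never computed, and it is
the only place where the bracket of $E$ enters the matrix.
Section~\ref{main} therefore remains valid if $\omega_L$ and $dE_L$ are
replaced by any smooth 2-form and 1-form satisfying~\eqref{basic}. This
allows, for instance, gyroscopic terms and external forces given by
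semibasic forms. It would be natural to look for the same argument in
the time-dependent setting of~\cite{IMMS}.

\end{document}
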